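\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B_N}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\diam}{diam}

\title[Sharp Moser--Trudinger inequalities and balls]{Sharp Moser--Trudinger Inequalities in Weighted Sobolev Spaces: A Criterion on Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 46E36, 31C15, 26D10}
\keywords{Moser--Trudinger inequalities, weighted Sobolev spaces, capacity, logarithmic weights, metric measure spaces.}

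\begin{document}
\begin{abstract}
We characterize the Moser--Trudinger inequality, with no loss in the exponent, in settings where symmetrization is unavailable. The energy may carry a Muckenhoupt weight, the target measure is an arbitrary finite measure, and the coefficient in the exponent may depend on the point. Under mild conditions on this coefficient and on the domain, the inequality holds if and only if it holds for the capacitary potentials of balls. The result is valid on complete doubling metric spaces with a Poincar\'e inequality. As applications, we find the sharp exponents in the non-radial inequalities of Adimurthi, Ghosh and Mallick for logarithmic weights of order $\beta\neq1$, and we extend the Calanchi--Ruf inequalities to non-radial functions.
\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $N\ge2$ and $N'=N/(N-1)$. Let $\omega_{N-1}$ be the area of the boundary of the unit ball $\BB$, and put $\gamma_N=\omega_{N-1}^{1/(N-1)}$. Sharpening Trudinger's theorem \cite{Tr}, Moser \cite{Mo} proved that on a bounded domain $\Omega\subset\R^N$,
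\begin{equation}\label{moser}
\sup_{\{u\in W^{1,N}_0(\Omega):\,\|\nabla u\|_N\le1\}}\int_\Omega e^{\alpha|u|^{N'}}dx<\infty\quad\text{iff}\quad\alpha\le\alpha_N:=N\gamma_N .
\end{equation}
His proof reduces to radial functions, and then shows that the worst of these are essentially the capacitary potentials of small balls. We ask whether this conclusion survives when the reduction to radial functions does not.

The question arises already for logarithmic weights. Let $0\in\Omega$, normalize $\sup_\Omega|x|=1$, and set
\[
\ell_1=\ln\frac1{|x|},\qquad \ell_2=\ln\frac e{|x|},\qquad w_{i\beta}=\ell_i^{\beta(N-1)}\quad(\beta>0).
\]
Write $W_0^{1,N}(\Omega,w)$ for the closure of $C^1_c(\Omega)$ in the norm $\|\nabla u\|_{N,w}=(\int|\nabla u|^Nw\,dx)^{1/N}$. Calanchi and Ruf \cite{CR1,CR2} found sharp inequalities for radial functions in these spaces, and observed that they fail without symmetry. Motivated by the Leray--Trudinger inequality \cite{DPP}, Adimurthi, Ghosh and Mallick \cite{AGM} treated general functions by letting the exponent depend on the point. They proved
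\begin{equation}\label{agm}
\sup_{\|\nabla u\|_{N,w_{i\beta}}\le1}\int_\Omega e^{\alpha\ell_i^\beta|u|^{N'}}dx<\infty
\end{equation}
for $0<\beta<1$ and $\alpha\le\alpha_N(1-\beta)^{N'}$. They also proved it for $\beta>1$, $i=2$ and small $\alpha$, when $u\in W_0^{1,N}(\Omega\setminus\{0\},w_{2\beta})$. For $\beta<1$ they showed that the best exponent among radial functions is $\alpha_N(1-\beta)$. The sharp non-radial inequalities were left open, because the weighted P\'olya--Szeg\H o principle is false \cite[Lemma B.1]{AGM}. Related inequalities with Hardy terms are given in \cite{Gh}.

There are several general approaches to such problems. Sharp exponents have been obtained from isoperimetric comparison (see \cite{Br} for metric spaces), and from integral representations whose kernels have known asymptotics \cite{Ad88,BMT,FM}. Cianchi \cite{Ci} found the sharp trace inequality for the unweighted energy and measures with $\mu(B(x,r))\le Cr^d$. On spaces with only a Poincar\'e inequality, Trudinger's inequality is known with an unspecified exponent \cite{HK}. Maz'ya's method \cite[Section 3]{Ma} preserves the exponent, but it requires a constant coefficient and a capacitary inequality for \emph{all} compact sets. For power nonlinearities, criteria involving only balls go back to Adams \cite{Ad73}. They lose a multiplicative constant in the norm, which here would mean losing the exponent. We prove that balls suffice with no such loss.

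\medskip
\noindent{\bf Main results for general weights}:

Let $1<p<\infty$, $p'=p/(p-1)$, and let $(X,d,m)$ be a \emph{PI space}, that is, a complete metric space with a doubling measure that supports a $p$-Poincar\'e inequality (see Section \ref{prel}). The main example is $X=\R^N$, $p=N$, $dm=w\,dx$, with $w$ in the Muckenhoupt class $A_N$. For an open set $\Omega\subset X$, let $\LL$ be the space of Lipschitz functions with compact support in $\Omega$. Put $\E[u;A]=\int_A|\nabla u|^pdm$ and $\E[u]=\E[u;X]$. The capacity and the \emph{resistance} of a set $A\subset X$ are
\[
\Cp(A)=\inf\{\E[u]:u\in\LL,\ u\ge1\text{ on }A\},\qquad\rho(A)=\Cp(A)^{-1/(p-1)} .
\]
Here $\inf\emptyset=\infty$, so $\rho(A)=0$ unless $A\subset\Omega$. Given a finite Borel measure $\mu$ on $\Omega$ and a Borel function $f:\Omega\to(0,\infty)$, we compare
\begin{equation}\label{ST}
S=\sup_{\{u\in\LL:\,\E[u]\le1\}}\int_\Omega e^{f|u|^{p'}}d\mu
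\qquad\text{and}\qquad
T=\sup_{B\text{ a ball}}\int_Be^{f\rho(B)}d\mu .
\end{equation}
The number $\rho(B)^{1/p'}$ is the height of the capacitary potential of $B$ with unit energy. Thus $T$ tests the inequality only on the analogues of Moser's functions, and only on their plateaus. We assume the following about $f$.
\begin{itemize}
\item[(H)] There are $\Lambda\ge1$ and a continuous $h:X\to[0,\infty]$, locally Lipschitz on $\{0<h<\infty\}$, such that
\[
\E[h;\{0<h<\infty\}]\le\Lambda,\qquad\Lambda^{-1}\le fh^{p'}\le\Lambda\quad\mu\text{-a.e.}
\]
\end{itemize}
Every Borel function between two positive constants satisfies (H). So does $f=\ell_2^\beta$ for the weight $w_{2\beta}$, for every $\beta>0$.

\begin{theorem}\label{main}
Let $p=N$ and $w\in A_N$. Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and $\mu$ any finite Borel measure on $\Omega$. Suppose that $f$ satisfies {\rm(H)} with $h^Nw\ge\Lambda^{-1}$ a.e.\ in $\R^N$. Then
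\[
T\le S\le CT,
\]
where $C$ depends only on $N$, $\Lambda$, $\Omega$ and the $A_N$ constant of $w$.
\end{theorem}

The condition on $h^Nw$ expresses the bound $f\le Cw^{1/(N-1)}$. When $\mu$ is Lebesgue measure, Moser's functions show that this bound is necessary for $S<\infty$. Hypothesis (H) cannot be dropped, even for $w=1$ and bounded $f$; see Appendix \ref{app}.

Theorem \ref{main} is a special case of the next result. For a ball $B$ of radius $r$ put
\[
\sigma(B)=\big(r^p/m(B)\big)^{1/(p-1)} .
\]
We call a Borel set $E\subset\{0<h<\infty\}$ a \emph{test set} if $\sup_Eh^{p'}\le8\inf_Eh^{p'}$ and there is a ball $B$, of radius at most $\diam\Omega$, with
\begin{equation}\label{testset}
E\subset20B,\qquad m(E\cap B)>\tfrac12m(B).
\end{equation}
Set $T^*=\mu(\Omega)+\sup_E\int_Ee^{f\rho(E)}d\mu$, where $E$ runs over the test sets.

\begin{theorem}\label{metric}
Let $X$ be a PI space, $\Omega\subset X$ any open set and $\mu$ any finite Borel measure on $\Omega$. Suppose that $f$ satisfies {\rm(H)}.
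\begin{enumerate}[(i)]
\item We have $\frac12T^*\le S\le CT^*$.
\item We have $T\le S\le CT$, provided that
\begin{itemize}
\item[(a)] $m(B(z,r)\setminus\Omega)\ge\Lambda^{-1}m(B(z,r))$ for all $z\notin\Omega$ and $r>0$;
\item[(b)] for every ball $B$ of radius at most $\diam\Omega$, the inequality $\sigma(B)\le\Lambda h^{p'}$ holds on at least half of $B$, in the sense of $m$.
\end{itemize}
\end{enumerate}
The constant $C$ depends only on $p$, $\Lambda$ and the doubling and Poincar\'e constants.
\end{theorem}

Taking $h$ constant gives the following.

\begin{corollary}\label{constant}
Assume {\rm(a)}, and assume $m(B(x,r))\ge cr^p$ for all $x$ and all $r\le\diam\Omega$. For every $\alpha>0$ and every finite Borel measure $\mu$ on $\Omega$,
\[
\sup_{\{u\in\LL:\,\E[u]\le1\}}\int_\Omega e^{\alpha|u|^{p'}}d\mu<\infty
\quad\text{iff}\quad
\sup_{B}\ \mu(B)\exp\big(\alpha\Cp(B)^{-1/(p-1)}\big)<\infty .
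\]
\end{corollary}

For instance, suppose $m(B(x,r))$ is comparable to $r^p$, $\Omega$ is bounded and $\mu=m$. The condition then reads $\alpha\rho(B(x,r))\le p\ln(1/r)+O(1)$ for $r\le1$. It determines the best exponent, and it also decides whether the inequality holds at that exponent. In unweighted $\R^N$ we have $\gamma_N\rho(B(x,r))\le\ln(1/r)+O(1)$, so the corollary contains \eqref{moser} and Cianchi's exponent $d\gamma_N$. The proofs also apply when $|\nabla u|$ is replaced by $(A\nabla u\cdot\nabla u)^{1/2}$, with $A(x)$ any bounded, measurable, symmetric, uniformly elliptic matrix.

\medskip
\noindent{\bf Main results for logarithmic weights}:

In the next three statements $\Omega$ is a bounded domain with $0\in\Omega$ and $\sup_\Omega|x|=1$. We first determine the sharp exponents in \eqref{agm}.

\begin{theorem}\label{sharp}
\begin{enumerate}[(i)]
\item Let $0<\beta<1$ and $i\in\{1,2\}$. Then \eqref{agm} holds on $W_0^{1,N}(\Omega,w_{i\beta})$ if and only if $\alpha\le\alpha_N(1-\beta)$.
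\item Let $\beta>1$ and $i=2$. Then \eqref{agm} holds on $W_0^{1,N}(\Omega\setminus\{0\},w_{2\beta})$ if and only if $\alpha\le\alpha_N\min\{1,\beta-1\}$.
\end{enumerate}
\end{theorem}

On the whole space $W_0^{1,N}(\Omega,w_{2\beta})$ there is a stronger inequality, valid for every $\beta>0$. Put $P_\beta(t)=\int_1^tz^{-\beta}dz$. Radial functions with $\|\nabla u\|_{N,w_{2\beta}}\le1$ obey the pointwise bound $\gamma_N|u|^{N'}\le P_\beta(\ell_2)$ \cite{CR1,CR2}. The next theorem measures how far a general function can exceed this bound.

\begin{theorem}\label{excess}
Let $\beta>0$ and $a>0$. Then
\[
\sup_{\{u\in W_0^{1,N}(\Omega,w_{2\beta}):\,\|\nabla u\|_{N,w_{2\beta}}\le1\}}\int_\Omega\exp\Big(a\,\ell_2^\beta\big(\gamma_N|u|^{N'}-P_\beta(\ell_2)\big)\Big)\frac{dx}{|x|^N}<\infty
\]
if and only if $a\le N$.
\end{theorem}

Now continue $P_\beta^{-1}$ by its tangent line beyond the radial bound:
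\[
\Psi_\beta(x,\tau)=\begin{cases}P_\beta^{-1}(\tau),&0\le\tau\le P_\beta(\ell_2),\\ \ell_2+\ell_2^\beta\,(\tau-P_\beta(\ell_2)),&\tau>P_\beta(\ell_2).\end{cases}
\]

\begin{corollary}\label{CR}
For every $\beta>0$, the integral $\int_\Omega\exp\big(N\Psi_\beta(x,\gamma_N|u|^{N'})\big)dx$ is bounded on the unit ball of $W_0^{1,N}(\Omega,w_{2\beta})$.
\end{corollary}

For radial $u$ only the first branch of $\Psi_\beta$ occurs. We then recover the sharp Calanchi--Ruf inequalities for $w_{2\beta}$, including the double exponential one at $\beta=1$. We do not treat the existence of extremals, nor the Leray energy, which for $N\ge3$ is not a weighted Dirichlet energy.

\medskip
We briefly describe the proof of Theorem \ref{metric}. The main step is the bound $\int_Ke^{f\rho(K)}d\mu\le CT^*$ for compact sets $K$ on which $f$ is comparable to a constant $1/s$. We leave a nearly optimal potential of $K$ untouched except for its top slice, which carries resistance $s$, and we cut that slice into Whitney pieces. Resistances in series add with constant one. So the constants from the Poincar\'e inequality multiply only $s$, and they cost a bounded factor rather than a change of exponent. Boundedly many pieces carry substantial energy, and they are controlled by $T^*$. The other pieces have much larger resistance than $K$ and can be absorbed. A second argument shows that a function can be nearly extremal for at most two dyadic sizes of $f$.

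Several ingredients have classical sources. The series law and the use of resistances of level sets belong to Maz'ya's method \cite{Ma}. Lemma \ref{twolevel} is a capacitary form of the one-dimensional arguments of Moser \cite{Mo} and Adams \cite{Ad88}. The summation over Whitney balls follows the technique of pointwise Hardy inequalities \cite{Ha}, and Lemma \ref{density} is a De Giorgi type argument.

Section \ref{prel} collects standard facts, and Section \ref{res} proves four lemmas on the resistance. Theorems \ref{main} and \ref{metric} are proved in Section \ref{proof}, and the results on logarithmic weights in Section \ref{logs}. Appendix \ref{app} contains the counterexample.

\section{Preliminaries}\label{prel}

Balls are open and come with a specified centre and radius, and $tB$ is the concentric dilate of $B$. In Sections \ref{prel}--\ref{proof}, the constants $c,C>0$ depend only on $p$, $\Lambda$ and the doubling and Poincar\'e constants, unless stated otherwise. We use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

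\subsection{PI spaces}
For a locally Lipschitz function put $|\nabla u|(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. A PI space is a complete metric space, with more than one point, and with a Borel measure $m$ such that $0<m(2B)\le Cm(B)<\infty$ and
\[
\fint_B|u-u_B|\,dm\le Cr\Big(\fint_{LB}|\nabla u|^pdm\Big)^{1/p}
\]
for all balls $B$ of radius $r$ and all Lipschitz $u$. Here $L\ge1$ is fixed and $u_B$ is the mean of $u$ on $B$. Such a space is connected, and its closed bounded subsets are compact.

We use the triangle, Leibniz and chain rule inequalities for $|\nabla u|$. We also use locality: $|\nabla u|=|\nabla v|$ a.e.\ on $\{u=v\}$. In particular, truncation does not increase energy, so in the definition of $\Cp(A)$ we may take $0\le u\le1$.

By the theorem of Keith and Zhong \cite{KZ}, the Poincar\'e inequality also holds with some exponent smaller than $p$. Combining this with the Sobolev--Poincar\'e inequality \cite[Theorem 5.1]{HK}, and enlarging $L$, we obtain exponents $1\le q<p<\kappa$ such that
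\[
\Big(\fint_B|u-u_B|^\kappa dm\Big)^{1/\kappa}\le Cr\Big(\fint_{LB}|\nabla u|^qdm\Big)^{1/q}.
\]
If $u$ vanishes on a subset of $B$ of measure at least $\theta m(B)$, then $|u_B|\le\theta^{-1}\fint_B|u-u_B|\,dm$. Hence
\begin{equation}\label{SP}
\Big(\fint_B|u|^\kappa dm\Big)^{1/\kappa}\le\frac{Cr}\theta\Big(\fint_{LB}|\nabla u|^qdm\Big)^{1/q}.
\end{equation}
The uncentred maximal operator $\mathcal M$ is bounded on $L^{p/q}(m)$.

\subsection{Muckenhoupt weights}
If $w\in A_N$, then $(\R^N,w\,dx)$ is a PI space with $p=N$. Moreover, there is $\varepsilon>0$ such that for measurable $E\subset B$,
\begin{equation}\label{Ainf}
c\Big(\frac{|E|}{|B|}\Big)^N\le\frac{w(E)}{w(B)}\le C\Big(\frac{|E|}{|B|}\Big)^\varepsilon,
\end{equation}
with constants depending only on $N$ and the $A_N$ constant; see \cite[Chapter 15]{HKM}. We have $C_c^1(\Omega)\subset\LL\subset W_0^{1,N}(\Omega,w)$. By Fatou's lemma, it is therefore enough to prove Theorems \ref{sharp} and \ref{excess} for $u\in\LL$.

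\section{Properties of the Resistance}\label{res}

The function $\rho$ decreases as the set increases. If $R<\rho(A)$, then some $u\in\LL$ with $\E[u]\le1$ satisfies $|u|^{p'}\ge R$ on $A$. Letting $R\uparrow\rho(A)$, we get
\begin{equation}\label{nec}
\int_Ae^{f\rho(A)}d\mu\le S\qquad\text{for every Borel set }A .
\end{equation}

\begin{lemma}[Series law]\label{series}
Let $\psi\in\LL$ vanish outside $G$, and let $\psi\ge1$ on $A$. Then $\rho(A)\ge\rho(G)+\E[\psi]^{-1/(p-1)}$.
\end{lemma}
\begin{proof}
We may assume $\rho(G)>0$. Let $0<R<\rho(G)$, and let $R'>0$ satisfy $\E[\psi]\le R'^{\,1-p}$. Choose $v\in\LL$ with $v=1$ on $G$ and $\E[v]\le R^{1-p}$. By locality, $|\nabla v|=0$ a.e.\ on $G$ and $|\nabla\psi|=0$ a.e.\ off $G$. Hence $Rv+R'\psi$ has energy at most $R+R'$. It is at least $R+R'$ on $A$, so $\rho(A)\ge R+R'$.
\end{proof}

\begin{lemma}[Top slice]\label{slice}
Let $0<s<R<\rho(K)$. There is $V\in\LL$ with
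\[
0\le V\le s,\qquad V=s\text{ on }K,\qquad\E[V]\le s,\qquad\rho(\{V>0\})\ge R-s .
\]
\end{lemma}
\begin{proof}
Choose $v\in\LL$ with $0\le v\le1$, $v=1$ on $K$ and $\E[v]<R^{1-p}$. By locality, $e(t)=\E[\min\{v,t\}]$ is continuous on $[0,1]$. H\"older's inequality gives
\[
t^p(R-s)^{1-p}+(1-t)^ps^{1-p}\ge R^{1-p}>e(1).
\]
So the two relatively open sets
\[
\{t:e(t)<t^p(R-s)^{1-p}\},\qquad\{t:e(1)-e(t)<(1-t)^ps^{1-p}\}
\]
cover $[0,1]$. The first omits $0$ and the second omits $1$. By connectedness they share a point $t\in(0,1)$. Take $V=s(v-t)_+/(1-t)$, and use $\min\{v,t\}/t$ to estimate the capacity of $\{V>0\}=\{v>t\}$.
\end{proof}

\begin{lemma}[Splitting]\label{split}
Let $\phi$ be locally Lipschitz, with $\phi=1$ on $K$ and $\phi=0$ on $K'$. If $0<R<\infty$ and $R\le\rho(K\cup K')$, then
\[
\max\{\rho(K),\rho(K')\}\ge R+c\min\{R,\E[\phi]^{-1/(p-1)}\}.
\]
\end{lemma}
\begin{proof}
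By continuity in $R$ we may assume $R<\rho(K\cup K')$, and we may assume $\E[\phi]<\infty$. Put $s=\min\{R/2,c_1\E[\phi]^{-1/(p-1)}\}$, where $2^pc_1^{p-1}=1/2$. Let $V$ be given by Lemma \ref{slice} for $K\cup K'$, and set
\[
V_1=\min\{V,s(2\phi-1)_+\},\qquad V_2=\min\{V,s(1-2\phi)_+\}.
\]
Then $V_1=s$ on $K$ and $V_2=s$ on $K'$. The sets $\{V_1>0\}$ and $\{V_2>0\}$ are disjoint, so
\[
\E[V_1]+\E[V_2]\le\E[V]+(2s)^p\E[\phi]\le\tfrac32s .
\]
Thus $\E[V_i]\le\frac34s$ for some $i$. Lemma \ref{series}, with $G=\{V>0\}$ and $\psi=V_i/s$, shows that $K$ or $K'$ has resistance at least $R-s+(4/3)^{1/(p-1)}s$.
\end{proof}

The last lemma is used only to pass from test sets to balls.

\begin{lemma}\label{density}
Assume {\rm(a)}. If $E\subset B$ is a Borel set with $m(E)\ge\theta m(B)$, then $\rho(E)\le\rho(B)+C\sigma(B)$, where $C$ may also depend on $\theta$.
\end{lemma}
\begin{proof}
Put $R=\rho(E)$ and $\sigma=\sigma(B)$. Let $B_k=(2L)^kB$, with radius $r_k$. Let $0\le\eta_k\le1$ equal $1$ on $B_k$ and $0$ off $2B_k$, with $|\nabla\eta_k|\le C/r_k$. By doubling and \eqref{SP}, every Lipschitz $g$ that vanishes on $E$ satisfies
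\begin{equation}\label{d1}
\Big(\fint_{2B_k}|g|^\kappa dm\Big)^{p/\kappa}\le C^{k+1}\sigma^{p-1}\E[g;B_{k+1}],\qquad k\ge0 .
\end{equation}

\emph{Step 1: reductions.} Let $v\in\LL$ equal $1$ on $E$. If $3B_k\not\subset\Omega$, then by (a) the complement of $\Omega$ fills a fixed portion of $2B_{k+1}$. Applying \eqref{d1} with index $k+1$ to $g=1-v$, and taking the infimum over $v$, we get
\begin{equation}\label{d2}
R\le C^{k+1}\sigma\qquad\text{whenever }3B_k\not\subset\Omega .
\end{equation}
So we may assume $3B\subset\Omega$. Then $v+\eta_0(1-v)$ belongs to $\LL$ and equals $1$ on $B$, and \eqref{d1} gives
\begin{equation}\label{d3}
\Cp(B)\le\E[v]+C\E[v;B_1].
\end{equation}
This settles the case $R=\infty$, so assume $0<R<\infty$. Choose $U\in\LL$ with $0\le U\le R$, $U=R$ on $E$ and $\E[U]\le R+\sigma$. Put $e_k=\E[U;B_k]$. It suffices to show $e_1\le C\sigma$. Indeed, \eqref{d3} with $v=U/R$ then yields
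\[
\rho(B)\ge R(1+C\sigma/R)^{-1/(p-1)}\ge R-C\sigma .
\]

\emph{Step 2: an iteration.} Let $g=R-U$. For $0<\tau<R$, the definition of $R$ gives $\E[\min\{U,R-\tau\}]\ge(R-\tau)^pR^{1-p}\ge R-p\tau$. Subtracting this from $\E[U]$, we find
\begin{equation}\label{d4}
\E[\min\{g,\tau\}]\le(p+1)\tau\qquad\text{for }\tau\ge\sigma ,
\end{equation}
which is also clear when $\tau\ge R$. Put $\tau_k=A^{k+1}\sigma$ and $g_k=(g-\tau_k)_+$, with $A>1$ large. If $3B_k\not\subset\Omega$, then $g_k=0$ by \eqref{d2}. Otherwise $\widetilde U=U+\eta_k^pg_k$ belongs to $\LL$ and equals $R$ on $E$, so $\E[\widetilde U]\ge R\ge\E[U]-\sigma$. On $\{g\le\tau_k\}$ we have $\widetilde U=U$. On $\{g>\tau_k\}$ we have $\widetilde U=R-\tau_k-(1-\eta_k^p)g_k$, and convexity gives
\[
|\nabla\widetilde U|^p\le(1-\eta_k^p)|\nabla g_k|^p+p^pg_k^p|\nabla\eta_k|^p .
\]
In both cases, therefore,
\[
\E[g_k;B_k]\le\sigma+Cr_k^{-p}\int_{2B_k}g_k^p\,dm .
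\]
Let $\theta_k$ be the proportion of $2B_k$ occupied by $\{g>\tau_k\}$. Applying \eqref{d1} to $\min\{g,\tau_k\}$ and using \eqref{d4}, we get $\theta_k\le(CA^{1-p})^{k+1}$. By H\"older's inequality and \eqref{d1} for $g_k$,
\[
r_k^{-p}\int_{2B_k}g_k^p\,dm\le C^{k+1}\theta_k^{1-p/\kappa}e_{k+1}.
\]
Fixing $A$ large enough and using \eqref{d4} again, we obtain
\[
e_k\le(p+2)A^{k+1}\sigma+2^{-k}e_{k+1}.
\]
The sequence $e_k$ is bounded, so iteration gives $e_1\le(p+2)\sigma\sum_{k\ge1}A^{k+1}2^{-k(k-1)/2}=C\sigma$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{metric}}\label{proof}

Throughout this section we assume (H) and $T^*<\infty$. For $j\in\mathbb Z$ put $s_j=2^j$, and define the closed sets
\[
A_j=\{s_j\le h^{p'}\le2s_j\},\qquad A_j^*=\{s_j/2\le h^{p'}\le4s_j\}.
\]
The $A_j$ cover $\mu$-almost all of $\Omega$, and
\begin{equation}\label{fsize}
(2\Lambda s_j)^{-1}\le f\le\Lambda/s_j\qquad\mu\text{-a.e.\ on }A_j .
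\end{equation}
Fix a Lipschitz $\chi:[0,\infty]\to[0,1]$ that equals $1$ on $[3/4,3]$ and vanishes outside $(1/2,4)$. Put $\phi_j=\chi(h^{p'}/s_j)$ and $\varepsilon_j=\E[h;A_j^*]$. Each point lies in at most four of the $A_j^*$, so
\begin{equation}\label{cutoff}
\E[\phi_j]\le Cs_j^{1-p}\varepsilon_j,\qquad\sum_j\varepsilon_j\le4\Lambda .
\end{equation}

\subsection{From test sets to compact sets}

\begin{proposition}\label{weak}
For every $j$ and every compact $K_0\subset A_j$,
\[
\int_{K_0}e^{f\rho(K_0)}d\mu\le CT^* .
\]
\end{proposition}
\begin{proof}
Write $s=s_j$, and let $\mu_j$ be the restriction of $\mu$ to $A_j$.

\emph{Step 1: a finite family.} We may assume $\rho(K_0)>0$. Let $0<R_0<\rho(K_0)$. Cover $K_0$ by finitely many balls $b_k=B(x_k,\delta)$, $1\le k\le n$, centred in $K_0$. If $\delta\le\diam\Omega$ is small enough, then by continuity their union has resistance at least $R_0$, and $\phi_j=1$ on it. Let $\mathcal F$ be the finite family of nonempty unions of the $b_k$, and put
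\[
W=\max_{K\in\mathcal F}\int_Ke^{f\rho(K)}d\mu_j .
\]
Each $b_k$ is a test set, and $\rho(K)\le\rho(b_k)$ when $b_k\subset K$. Hence $W\le nT^*<\infty$. We shall prove
\begin{equation}\label{absorb}
\int_Ke^{fR}d\mu_j\le\tfrac12W+CT^*\qquad\text{for }K\in\mathcal F,\ 0<R<\rho(K).
\end{equation}
This gives $W\le CT^*$, and the proposition follows by letting $R_0\uparrow\rho(K_0)$. If $R\le s$, then \eqref{absorb} follows from \eqref{fsize}. So let $s<R<\rho(K)$.

\emph{Step 2: the top slice.} Take the function given by Lemma \ref{slice}, and let $V$ be its minimum with $s\phi_j$. Put $G=\{V>0\}$. By \eqref{cutoff},
\[
V=s\text{ on }K,\qquad\E[V]\le Cs,\qquad G\subset A_j^*,\qquad\rho(G)\ge R-s .
\]
Let $r_0=\max\{\delta,\diam K\}$, so that $r_0\le\diam\Omega$. Call a ball $B$ \emph{filled} if its radius is at most $r_0$ and $m(G\cap B)>\frac12m(B)$. For a filled ball, $G\cap20B$ is a test set with resistance at least $R-s$. By \eqref{fsize},
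\begin{equation}\label{filled}
\int_{K\cap20B}e^{fR}d\mu_j\le e^\Lambda T^*\qquad\text{for every filled ball }B .
\end{equation}

\emph{Step 3: a Whitney cover.} Define
\[
\varrho(x)=\sup\big\{r-\tfrac1{20}d(x,y):B(y,r)\text{ is filled}\big\}.
\]
This function is $\frac1{20}$-Lipschitz. From now on we consider only those $k$ with $b_k\subset K$. Each such $b_k$ is filled, so $\varrho(x_k)\ge\delta$. Choosing a filled ball with $r-d(x_k,y)/20>\varrho(x_k)/2$, we see that
\begin{equation}\label{inside}
B(x_k,10\varrho(x_k))\subset20B\qquad\text{for some filled ball }B .
\end{equation}
If $2\varrho(x_k)>r_0$ for some $k$, then $K\subset20B$, and \eqref{absorb} follows from \eqref{filled}. So assume $2\varrho(x_k)\le r_0$ for all $k$. The ball $B(x_k,2\varrho(x_k))$ is not filled, since otherwise $\varrho(x_k)\ge2\varrho(x_k)$. Thus $V$ vanishes on at least half of it.

By the Vitali lemma we can select disjoint balls $B_i$, of radii $r_i$, from the finite family $B(x_k,\varrho(x_k))$, so that each $b_k$ lies in some $3B_i$. On $4B_i$ we have $\frac45r_i\le\varrho\le\frac65r_i$. Balls $4B_i$ with a common point therefore have comparable radii. By doubling, the $4B_i$ have bounded overlap.

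Let $0\le\eta_i\le1$ equal $1$ on $3B_i$ and $0$ off $4B_i$, with $|\nabla\eta_i|\le C/r_i$. Since $V$ vanishes on half of $2B_i$, \eqref{SP} gives
\[
r_i^{-p}\int_{4B_i}V^pdm\le Cm(B_i)\Big(\fint_{4LB_i}|\nabla V|^qdm\Big)^{p/q}\le C\int_{B_i}\big(\mathcal M|\nabla V|^q\big)^{p/q}dm .
\]
Put $\nu_i=\E[V\eta_i]/s$. The Leibniz rule, the bounded overlap and the maximal theorem yield
\begin{equation}\label{sumnu}
\sum_i\nu_i\le C\E[V]/s\le C_1 .
\end{equation}

\emph{Step 4: absorption.} Let $K_i\in\mathcal F$ be the union of those $b_k$ that lie in $3B_i$. The $K_i$ cover $K$. Lemma \ref{series}, with $\psi=V\eta_i/s$, gives
\[
\rho(K_i)\ge R-s+s\,\nu_i^{-1/(p-1)} .
\]
Choose $\nu_0\in(0,1)$, depending only on $p$, $\Lambda$ and $C_1$, such that
\[
\exp\Big(-\frac{\nu^{-1/(p-1)}-1}{2\Lambda}\Big)\le\frac\nu{2C_1}\qquad\text{for }0\le\nu\le\nu_0 .
\]
If $\nu_i\le\nu_0$, then \eqref{fsize} gives $\int_{K_i}e^{fR}d\mu_j\le\nu_iW/(2C_1)$. By \eqref{sumnu}, these indices contribute at most $W/2$ in total. There are at most $C_1/\nu_0$ other indices, and each contributes at most $e^\Lambda T^*$ by \eqref{inside} and \eqref{filled}. This proves \eqref{absorb}.
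\end{proof}

\subsection{Level sets of a single function}
Fix $u\in\LL$ with $u\ge0$ and $\E[u]\le1$. For $\tau>0$ put
\begin{align*}
K(\tau)&=\{u^{p'}\ge\tau\},&\Delta(\tau)&=\rho(K(\tau))-\tau,\\
K_j(\tau)&=K(\tau)\cap A_j,&\Delta_j(\tau)&=\rho(K_j(\tau))-\tau .
\end{align*}
These sets are compact, and $\Delta_j\ge\Delta\ge0$.

\begin{lemma}\label{twolevel}
For $0<\tau<\tau'$,
\begin{equation}\label{two}
\max\Big\{\frac{\Delta(\tau)}\tau,\frac{\Delta(\tau')}{\tau'}\Big\}\ge c\,\frac{\tau'-\tau}{\tau'} .
\end{equation}
Consequently $\int_0^\infty e^{-\Delta(\tau)/s}d\tau\le Cs$ for every $s>0$.
\end{lemma}
\begin{proof}
Put $t=\tau^{1/p'}$, $t'=\tau'^{\,1/p'}$, $\theta=(\tau'-\tau)/\tau'$ and $b=\E[(u-t)_+]$. The function $\min\{u,t\}$ has energy at most $1-b$. Hence $\rho(K(\tau))\ge\tau(1-b)^{-1/(p-1)}$, and so $\Delta(\tau)/\tau\ge b/(p-1)$.

Next, $t'-t\ge t'\theta/p'$. Lemma \ref{series}, with $G=K(\tau)$ and $\psi=(u-t)_+/(t'-t)$, gives
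\[
\Delta(\tau')/\tau'\ge-\theta+(\theta/p')^{p'}b^{-1/(p-1)} .
\]
The right side is at least $\theta$ if $b\le c\theta$ with $c$ small. This proves \eqref{two}.

Let $y>0$. By \eqref{two}, any two points of $\{\Delta\le y\}$ that are larger than $2y/c$ are within $2y/c$ of each other. So $|\{\Delta\le y\}|\le4y/c$, and the integral bound follows from the layer cake formula.
\end{proof}

\begin{lemma}\label{layers}
Put $e_j=\E[u;A_j^*]$ and $\zeta_j=(e_j+\varepsilon_j)^{-1/(p-1)}$. For all but at most two indices $j$,
\[
\Delta_j(\tau)\ge c\,s_j\zeta_j\qquad\text{for all }\tau\ge s_j .
\]
\end{lemma}
\begin{proof}
Let $R_j=\E[\phi_j]^{-1/(p-1)}$. Call a pair $(j,\tau)$ \emph{exceptional} if $\Delta_j(\tau)<c_0\min\{\tau,R_j\}$, where $c_0$ is a small constant. Suppose that $(j,\tau)$ and $(j',\tau')$ are exceptional and $|j-j'|\ge2$. Label them so that
\[
\delta:=\Delta_j(\tau)/\tau\ge\Delta_{j'}(\tau')/\tau' .
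\]
Then $\delta<c_0$, and \eqref{two} gives $|\tau-\tau'|\le C\delta\max\{\tau,\tau'\}$. Put $\tau_*=\min\{\tau,\tau'\}$. For small $c_0$, both $K_j(\tau)$ and $K_{j'}(\tau')$ have resistance at most $(1+C\delta)\tau_*$. Their union lies in $K(\tau_*)$, so it has resistance at least $\tau_*$. Also $\phi_j=1$ on $A_j$ and $\phi_j=0$ on $A_{j'}$. Lemma \ref{split} therefore gives $C\delta\tau_*\ge c\min\{\tau_*,R_j\}$. As $\tau_*\le\tau$, this implies $\Delta_j(\tau)\ge c'\min\{\tau,R_j\}$ with $c'$ independent of $c_0$. This is a contradiction if $c_0\le c'$. So at most two indices occur in exceptional pairs.

Let $j$ be any other index, and let $\tau\ge s_j$. The function $\min\{\tau^{-1/p'}u,\phi_j\}$ equals $1$ on $K_j(\tau)$. By \eqref{cutoff}, its energy is at most $Cs_j^{1-p}(e_j+\varepsilon_j)$. Thus both $\rho(K_j(\tau))$ and $R_j$ are at least $c_2s_j\zeta_j$. If $\tau\le\frac12c_2s_j\zeta_j$, then $\Delta_j(\tau)\ge\frac12c_2s_j\zeta_j$. Otherwise $\Delta_j(\tau)\ge c_0\min\{\tau,R_j\}\ge\frac12c_0c_2s_j\zeta_j$.
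\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{metric}]
The lower bounds for $S$ follow from \eqref{nec} and $\mu(\Omega)\le S$. For the upper bounds it suffices to consider $u\ge0$ as above.

\emph{Proof of (i).} By Fubini's theorem, \eqref{fsize} and Proposition \ref{weak},
\begin{align*}
\int_{A_j}e^{fu^{p'}}d\mu&\le e^\Lambda\mu(A_j)+\int_{s_j}^\infty\int_{K_j(\tau)}fe^{f\tau}d\mu\,d\tau\le e^\Lambda\mu(A_j)+CT^*I_j,\\
I_j&:=\int_{s_j}^\infty\exp\Big(-\frac{\Delta_j(\tau)}{2\Lambda s_j}\Big)\frac{d\tau}{s_j}.
\end{align*}
Lemma \ref{twolevel} gives $I_j\le C$ for every $j$. For all but two indices, we bound half of the exponent by Lemma \ref{layers} and the other half by Lemma \ref{twolevel}. This gives
\[
I_j\le Ce^{-c\zeta_j}\le C(e_j+\varepsilon_j).
\]
Since $\sum_j(e_j+\varepsilon_j)\le4+4\Lambda$ and $\sum_j\mu(A_j)\le2\mu(\Omega)$, summation over $j$ proves $S\le CT^*$.

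\emph{Proof of (ii).} Let $E$ be a test set, with ball $B$ as in \eqref{testset}. By (b), some point of $E$ satisfies $\sigma(B)\le\Lambda h^{p'}$. Hence $f\sigma(B)\le8\Lambda^2$ $\mu$-a.e.\ on $E$. Lemma \ref{density}, applied to $E\subset20B$, gives $\rho(E)\le\rho(20B)+C\sigma(B)$. Therefore
\[
\int_Ee^{f\rho(E)}d\mu\le C\int_{20B}e^{f\rho(20B)}d\mu\le CT .
\]
Large balls show that $\mu(\Omega)\le T$. So $T^*\le CT$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify (a) and (b), after enlarging $\Lambda$. For a bounded Lipschitz domain, (a) holds for Lebesgue measure, and hence for $w\,dx$ by \eqref{Ainf}. Next, $\sigma(B)=c_N(\fint_Bw\,dx)^{-1/(N-1)}$. The set $\{w>M\fint_Bw\,dx\}\cap B$ has Lebesgue measure at most $|B|/M$. By \eqref{Ainf}, its $w$-measure is at most $w(B)/2$ when $M$ is large. Almost everywhere on the rest of $B$ we have $h^{N'}\ge(\Lambda w)^{-1/(N-1)}\ge c\,\sigma(B)$. This is (b).
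\end{proof}

\section{Embeddings for Logarithmic Weights}\label{logs}

Now $p=N$, and constants may depend on $N$, $\beta$ and $a$. We treat three configurations together. In each, the weight is $w=\lambda(|x|)^{N-1}$, and $D$ is a subset of $\Omega$.
\begin{enumerate}[(I)]
\item $\beta>0$, $\Omega=D=\BB$, and $\lambda(z)=\ln^\beta(e/\min\{z,1\})$.
\item $0<\beta<1$, $\Omega=\BB$, $D=B(0,\frac1{10})$, and $\lambda(z)=|\ln\min\{z,e\}|^\beta$.
\item $\beta>1$, $\Omega=\R^N$, $D=\{|x|>1\}$, and $\lambda(z)=\ln^\beta(e\max\{z,1\})$.
\end{enumerate}
All three weights belong to $A_N$. In (I) and (III), we have $\lambda(z)/\lambda(z')\le C_\varepsilon\max\{z/z',z'/z\}^\varepsilon$ for every $\varepsilon>0$. This gives the $A_N$ condition on balls centred at $0$ and on balls $B(x,r)$ with $r<|x|/4$, hence on all balls. In (II), the weight is comparable to that of (I) away from the unit sphere. Near the sphere it is comparable to $||x|-1|^{\beta(N-1)}$, and $\beta(N-1)<N-1$.

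Let $z_*=1$ in (I) and (II), and $z_*=\infty$ in (III). Put
\[
\Pi(z)=\int_{\min\{z,z_*\}}^{z_*}\frac{d\xi}{\xi\lambda(\xi)} .
\]
On $D$, the function $\Pi(|x|)$ equals, respectively,
\[
P_\beta(\ell_2),\qquad\frac{\ell_1^{1-\beta}}{1-\beta},\qquad\frac{\ln^{1-\beta}(e|x|)}{\beta-1}.
\]

\begin{proposition}\label{radial}
In each configuration, and for $0<a\le N$,
\[
\sup_{\{u\in\LL:\,\E[u]\le1\}}\int_D\exp\Big(a\lambda(|x|)\big(\gamma_N|u|^{N'}-\Pi(|x|)\big)\Big)\frac{dx}{|x|^N}<\infty .
\]
\end{proposition}
\begin{proof}
We apply Theorem \ref{metric}(i) with $f=a\gamma_N\lambda$ and $d\mu=\mathbf 1_De^{-a\lambda\Pi}|x|^{-N}dx$. This measure is finite, because $\lambda\Pi\ge c|\ln|x||$ on $D$. Take $h=\lambda^{-1/N'}$ in (I) and (III). In (II), take the same $h$ as in (I). In all cases $\E[h]\le C\int_1^\infty t^{-N}dt<\infty$, so (H) holds.

Let $E$ be a test set. By \eqref{testset} and \eqref{Ainf}, there is a ball with $E\subset B(x,r)$ and $|E|\ge cr^N$. We must bound $\int_Ee^{f\rho(E)}d\mu$. We may assume $\mu(E)>0$ and $\rho(E)>0$, so that $E\subset\Omega$.

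Suppose first that we are in (I) or (II) and $r\ge\frac1{100}$. Then $|E|\ge c$, and $\rho(E)\le C$ by \eqref{SP} on $B(0,2)$. Also $E$ contains a point with $|y|\ge c$. Hence $h\ge c$ on $E$, and $f\le C$ $\mu$-a.e.\ on $E$. The integral is then at most $C\mu(\Omega)$.

So we may assume $r<\frac1{100}$ in (I) and (II). In (II) this forces $|x|<0.11$. The profile $\lambda$ is monotone and satisfies
\begin{equation}\label{slow}
|z\lambda'(z)|\le C\lambda(z),
\end{equation}
for $z\le\frac14$ in (II), and for all $z$ in (I) and (III).

Let $u\in\LL$ equal $1$ on $E$, and let $\bar u(y,z)$ be its mean over $\partial B(y,z)$. We use two standard estimates. First, H\"older's inequality along rays gives
\begin{equation}\label{means}
|\bar u(y,z_1)-\bar u(y,z_2)|\le R^{1/N'}\E[u;B(y,z_2)\setminus B(y,z_1)]^{1/N},
\end{equation}
where
\[
R=\frac1{\gamma_N}\int_{z_1}^{z_2}\frac{dz}{z\min_{\partial B(y,z)}\lambda}.
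\]
Second, let $Q$ be a dilate of a fixed bounded Lipschitz domain, with $\lambda\ge\lambda_0$ on $Q$. Consider means of $u$ over boundary components of $Q$, or over subsets that fill a fixed portion of $Q$. By the scale-invariant Poincar\'e and trace inequalities, any two such means differ by at most $(C/\lambda_0)^{1/N'}\E[u;Q]^{1/N}$.

If a chain of such estimates over disjoint regions $Q_k$ gives $1\le\sum_kR_k^{1/N'}\E[u;Q_k]^{1/N}$ for all such $u$, then H\"older's inequality yields $\rho(E)\le\sum_kR_k$.

\emph{Case 1: $r<|x|/4$.} We pass from the mean over $E$ to $\bar u(x,r)$, then to $\bar u(x,|x|/2)$, then to $\bar u(0,2|x|)$, and finally to $0$. The four regions are
\begin{gather*}
B(x,r),\qquad\{r<|y-x|<|x|/2\},\\
\{|x|/4<|y|<2|x|\}\setminus\overline B(x,|x|/2),\qquad\{|y|>2|x|\}.
\end{gather*}
The first and third have $R_k\le C/\lambda(|x|)$. On the second we use \eqref{means}, together with the bound $1/\lambda\le(1+Cz/|x|)/\lambda(|x|)$ on $\partial B(x,z)$, which follows from \eqref{slow}. On the fourth, \eqref{means} gives $R_4=\Pi(2|x|)/\gamma_N$. Thus
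\[
\gamma_N\rho(E)\le\Pi(|x|)+\frac{\ln(|x|/r)+C}{\lambda(|x|)} .
\]
For $y\in B(x,r)$ we have $\lambda(|y|)\le(1+Cr/|x|)\lambda(|x|)$ and $|\Pi(|y|)-\Pi(|x|)|\le C/\lambda(|x|)$. Hence
\[
\lambda(|y|)\big(\gamma_N\rho(E)-\Pi(|y|)\big)\le\ln(|x|/r)+C .
\]
It follows that $\int_Ee^{f\rho(E)}d\mu\le C(r/|x|)^{N-a}\le C$.

\emph{Case 2: $r\ge|x|/4$.} Now $E\subset B(0,5r)$. For a small fixed $\theta>0$, at least half of the volume of $E$ lies in $Q=\{\theta r<|y|<5r\}$. On $Q$, $\lambda$ is comparable to $\lambda(r)$. Using the regions $Q$ and $\{|y|>5r\}$, we get
\[
\gamma_N\rho(E)\le\Pi(5r)+C/\lambda(r).
\]
Since $E$ is a test set that meets $Q$, the value $\lambda(|y|)$ is comparable to $\lambda(r)$ for every $y\in E$. By monotonicity, the same holds for $\lambda$ on the whole interval $[|y|,5r]$. Therefore
\[
\lambda(|y|)\big(\gamma_N\rho(E)-\Pi(|y|)\big)\le C-c\ln(5r/|y|)\qquad\text{on }E .
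\]
Hence $\int_Ee^{f\rho(E)}d\mu\le C\int_{B(0,5r)}(|y|/r)^{ac}|y|^{-N}dy\le C$.

Thus $T^*<\infty$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}]
For $a\le N$, extend $u$ by zero to $\BB$ and use configuration (I). For $a>N$, fix $x_0\in\Omega\setminus\{0\}$ and a small ball around it, on which $\ell_2$ is nearly constant. Finiteness of the supremum would give \eqref{moser} on this ball with an exponent larger than $\alpha_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Sufficiency in (i).} Take $a=N(1-\beta)$ and $\alpha=a\gamma_N$. For $i=2$ we have $a\ell_2^\beta P_\beta(\ell_2)=N(\ell_2-\ell_2^\beta)$. So Theorem \ref{excess} bounds even the larger integral
\[
\int_\Omega\exp\big(\alpha\ell_2^\beta|u|^{N'}+N\ell_2^\beta\big)dx .
\]

For $i=1$, configuration (II) has $a\lambda\Pi=N\ell_1$. It therefore bounds the part of the integral in \eqref{agm} over $B(0,\frac1{10})$. For the remaining part we use a variant of the substitution in \cite{AGM}, namely $v=|u|\min\{\ell_1,\ln10\}^{\beta/N'}$. The one-dimensional Hardy inequality in the variable $\ell_1$ gives
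\[
\int_{\BB}|u|^N\ell_1^{\beta(N-1)-N}|x|^{-N}dx\le\Big(\frac{N'}{1-\beta}\Big)^N\E[u].
\]
Hence $\|\nabla v\|_N\le C$. Moreover,
\[
|\nabla v|\le w_{1\beta}^{1/N}|\nabla u|+\frac{Cv}{1-|x|}.
\]
We recall the Sobolev inequality of hyperbolic space \cite[Lemma 2.1]{MST}: for $v\in W_0^{1,N}(\BB)$,
\[
\int_{\BB}|v|^{N+1}(1-|x|)^{-N}dx\le C\|\nabla v\|_N^{N+1}.
\]
Together these give $\|\nabla(v-M)_+\|_N\le1+CM^{-1/N}$ for $M>0$. Choose $M$ large and $\varepsilon>0$ small, so that $(1-\beta)(1+\varepsilon)(1+CM^{-1/N})^{N'}\le1$. For $|x|\ge\frac1{10}$,
\[
\ell_1^\beta|u|^{N'}=v^{N'}\le(1+\varepsilon)(v-M)_+^{N'}+C .
\]
Moser's inequality \eqref{moser}, applied to $(v-M)_+$, completes the bound.

\emph{Sufficiency in (ii).} The inversion $x\mapsto x/|x|^2$ preserves both $|\nabla u|^Ndx$ and $|x|^{-N}dx$. It carries Lipschitz functions with compact support in $\BB\setminus\{0\}$ to admissible functions for configuration (III). Proposition \ref{radial} therefore bounds
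\[
\int_{\BB}\exp\Big(a\gamma_N\ell_2^\beta|u|^{N'}-\frac{a\ell_2}{\beta-1}\Big)\frac{dx}{|x|^N}\qquad\text{for }0<a\le N .
\]
For $a=N\min\{1,\beta-1\}$ we have $e^{-a\ell_2/(\beta-1)}|x|^{-N}\ge e^{-N}$, and \eqref{agm} follows.

\emph{Necessity.} As in the proof of Theorem \ref{excess}, we must have $\alpha\le\alpha_N$. Fix $B(0,2\delta)\subset\Omega$, and let $A_r=\{r<|x|<2r\}$ with $r\to0$.

In (i), use the radial function that equals $1$ for $|x|\le2r$, is proportional to $\int_{|x|}^\delta dz/(z\ell_i^\beta)$ for $2r\le|x|\le\delta$, and vanishes for $|x|\ge\delta$.

In (ii), use the radial function that vanishes for $|x|\le\varepsilon$, is proportional to $\int_\varepsilon^{|x|}dz/(z\ell_2^\beta)$ for $\varepsilon\le|x|\le r$, equals $1$ for $r\le|x|\le\delta$, and is a fixed cutoff for $|x|\ge\delta$. Then let $\varepsilon\to0$.

In both cases, computing the energy gives
\[
\gamma_N\rho(A_r)\ge(1+o(1))\frac{\ln^{1-\beta}(1/r)}{|1-\beta|}.
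\]
By \eqref{nec}, the supremum in \eqref{agm} is at least $r^{N-\alpha/(\gamma_N|1-\beta|)+o(1)}$. This is unbounded if $\alpha>\alpha_N|1-\beta|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CR}]
Write $\ell=\ell_2$, $\tau=\gamma_N|u|^{N'}$, $\Psi=\Psi_\beta(x,\tau)$ and $Z=\ell^\beta(\tau-P_\beta(\ell))$. If $Z\ge0$, then $\Psi-\ell=Z$. If $Z<0$ and $\Psi\ge\ell/2$, then
\[
-Z=\ell^\beta\int_\Psi^\ell z^{-\beta}dz\le2^\beta(\ell-\Psi).
\]
In the remaining case $\Psi-\ell\le-\ell/2$. Hence
\[
e^{N\Psi}=e^Ne^{N(\Psi-\ell)}|x|^{-N}\le e^N\big(e^{NZ}+e^{2^{-\beta}NZ}+e^{-N\ell/2}\big)|x|^{-N}.
\]
The last term is integrable. The first two are controlled by Theorem \ref{excess}, with $a=N$ and $a=2^{-\beta}N$.
\end{proof}

\appendix
\section{Failure of the criterion without (H)}\label{app}

\begin{lemma}
Let $w=1$ and $\Omega=\BB$. There are a bounded positive Borel function $f$ and a finite measure $\mu$ such that $T<\infty$ and $S=\infty$.
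\end{lemma}
\begin{proof}
For $1\le k\le n$ put $t_{n,k}=2^{n+1}-2^k$; these numbers are distinct. Let $\varsigma_{n,k}$ be the normalized surface measure on the sphere $\{|x|=e^{-t_{n,k}}\}$. Set $f=\gamma_N2^{-k}$ on this sphere, and $f=1$ off all the spheres. Define
\[
\mu_n=\sum_{k=1}^ne^{-2^{-k}t_{n,k}}\varsigma_{n,k}.
\]
Then $\mu_n(\Omega)=\sum_ke^{1-2^{n+1-k}}\le C$, which takes care of balls with $\rho(B)=0$.

Any other ball lies in $\BB$. If its radius is $e^{-t}$, then $\gamma_N\rho(B)\le t+\ln2$, and so
\[
\int_Be^{f\rho(B)}d\mu_n\le C\sum_ke^{2^{-k}(t-t_{n,k})}\min\{1,e^{-(N-1)(t-t_{n,k})}\}.
\]
The terms with $t_{n,k}\le t$ are at most $e^{-(t-t_{n,k})/2}$. The other terms equal $e^{1-2^{-k}b}$, where $b=2^{n+1}-t>2^k$. Both sums are bounded independently of $n$ and $B$.

Now let $t_n=2^{n+1}$, and consider Moser's function $u_n=(\omega_{N-1}t_n)^{-1/N}\min\{\ell_1,t_n\}$. It has unit energy, and it is the uniform limit of the functions $(u_n-\varepsilon)_+\in\LL$. On the sphere with indices $n,k$,
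\[
\gamma_Nu_n^{N'}=t_n(1-2^k/t_n)^{N'}\ge t_n-N'2^k\ge t_{n,k}-2^k .
\]
Hence $\int e^{fu_n^{N'}}d\mu_n\ge n/e$. The measure $\mu=\sum_{i\ge1}2^{-i}\mu_{4^i}$ therefore has $T<\infty$ and $S=\infty$.
\end{proof}

\end{document}
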